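\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title{Full-Density Stagnation Points of Rotational Water Waves\\ without Concentration Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

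\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Du and Yang on frequency-normalized blow-ups at full-density stagnation points of gravity water waves with vorticity.

The main observation is that, in two dimensions, the square of the angular profile of any weak blow-up limit solves the linear equation $w'''+4N^2w'=0$, where $N$ is the limiting frequency. This determines the limit and shows that $N$ is an integer. Strong convergence then follows by computing the energy of the limit. The Evans--M\"uller concentration-compactness theorem, on which the earlier proofs rest, is not needed, and neither are doubling estimates or a gradient bound. The convergence holds in $W^{1,2}$ of the whole unit disc.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper is concerned with the free boundary problem
\begin{equation}\label{eq:problem}
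\left\{
\begin{aligned}
\Delta u&=-f(u)&&\text{in }\Omega\cap\{u>0\},\\
|\nabla u|^2&=x_n&&\text{on }\Omega\cap\partial\{u>0\},
\end{aligned}
\right.
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is a bounded domain meeting $\{x_n=0\}$. The function $f$ is continuous, and $F(z):=\int_0^zf(s)\dd s$. For $n=2$, the solution $u$ is the stream function of a steady gravity wave with vorticity function $f$, and $x_2$ measures depth.

The stagnation points are the free boundary points $x^0\in\Omega$ with $x^0_n=0$. At such a point set
\[
E(r):=\int_{B_r(x^0)}\bigl(|\nabla u|^2-uf(u)\bigr),\qquad
J(r):=\int_{\partial B_r(x^0)}u^2 .
\]
V\u{a}rv\u{a}ruc\u{a} and Weiss \cite{VW12} classify stagnation points by the limit of
\[
M(r):=r^{-n-1}\Bigl(E(r)+\int_{B_r(x^0)}x_n\chi_{\{u>0\}}\Bigr)-\frac32\,r^{-n-2}J(r).
\]
The set $\Sigma^u$ of \emph{full-density points} consists of the stagnation points at which
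\begin{equation}\label{eq:full}
\lim_{r\to0^+}M(r)=M_0:=\int_{B_1}x_n^+ .
\end{equation}
For a planar free surface which is a curve, the classification leaves three possibilities: the Stokes corner of $120^\circ$, a cusp, and a horizontally flat point. The last one corresponds to $\Sigma^u$.

\begin{theorem}[cf.\ Section 4 in \cite{VW12}]\label{thm:curve}
Let $n=2$, and let $u$ be a weak solution of \eqref{eq:problem} (Definition \ref{def:sol}) with $|\nabla u|^2\le Cx_2^+$ locally in $\Omega$. If $\partial\{u>0\}$ is a continuous injective curve near $x^0\in\Sigma^u$, then it is horizontally flat there, that is, $x_2=o(|x-x^0|)$ as $x\to x^0$ along $\partial\{u>0\}$.
\end{theorem}

We use this result only for the last sentence of Theorem \ref{thm:II}. To rule out flat points one studies the frequency and the normalized rescalings
\begin{equation}\label{eq:defD}
D(r):=\frac{rE(r)}{J(r)},\qquad
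\phi_r(x):=\frac{u(x^0+rx)}{A(r)},\qquad A(r):=\bigl(r^{1-n}J(r)\bigr)^{1/2}.
\end{equation}
By Lemma \ref{lem:id} below, $D$ is the continuous representative of the quotient $r\int_{\partial B_r(x^0)}u\,\partial_\nu u/J(r)$. The limit of $\phi_r$ was found in \cite{VW12} when $|f(z)|\le Cz$. Du and Yang \cite{DY} extended that result to a class which includes $f(z)=z\log z$. Our aim is a simpler proof of their theorem.

\subsection{Main results}

The hypothesis on $f$ is that of \cite{DY}, written with one constant.

\begin{assumption}\label{ass}
There are $z_0,\Lambda\in(0,\infty)$ such that, for $0<z<z_0$,
\[
-\Lambda z(1+|\log z|)\le f(z)\le\Lambda z,\qquad |zf(z)-2F(z)|\le\Lambda z^2 .
\]
\end{assumption}

In particular $f(0)=0$. The values of $f$ outside $[0,z_0)$ play no role.

\begin{mainthm}[cf.\ Theorem I in \cite{DY}]\label{thm:I}
Let $u$ be a variational solution of \eqref{eq:problem} (Definition \ref{def:sol}), let $x^0\in\Sigma^u$, and let $f$ satisfy Assumption \ref{ass}.
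\begin{enumerate}
\item[\upshape(i)] The limit $N:=D(0^+)$ exists, $3/2\le N<\infty$, and for all small $r$,
\[
\int_{B_1}\bigl(|\nabla\phi_r|^2+\phi_r^2\bigr)\le2N .
\]
\item[\upshape(ii)] If $n=2$, then $N\ge2$ is an integer, and $\phi_r\to\phi_0$ strongly in $W^{1,2}(B_1)$ as $r\to0^+$. In polar coordinates,
\[
\phi_0=\sqrt{2/\pi}\,\rho^N|\sin N\theta|\quad\text{in }\{x_2>0\},\qquad \phi_0=0\quad\text{in }\{x_2\le0\}.
\]
\end{enumerate}
\end{mainthm}

\begin{remark}
In \cite{DY,VW12} the strong convergence is obtained in $W^{1,2}_{\rm loc}(B_1\setminus\{0\})$, and the proofs use the bound $|\nabla u|^2\le Cx_n^+$. Theorem \ref{thm:I} does not require that bound.
\end{remark}

Flat points are excluded as a consequence.

\begin{mainthm}\label{thm:II}
Under the hypotheses of Theorem \ref{thm:I} with $n=2$, put $e:=(\cos\frac\pi N,\sin\frac\pi N)$. Then
\[
\dist\bigl(x^0+re,\partial\{u>0\}\bigr)=o(r)\qquad\text{as }r\to0^+,
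\]
so the free boundary is not horizontally flat at $x^0$. Hence, for a weak solution with $|\nabla u|^2\le Cx_2^+$ locally, $\Sigma^u$ contains no point near which the free boundary is a continuous injective curve.
\end{mainthm}

This exclusion is what Assumption \ref{ass} contributes to the Stokes conjecture in the form of \cite[Theorem II]{DY}. The description of corners and cusps in that statement is taken from \cite{VW12}, and we do not reprove it.

Part (i) of Theorem \ref{thm:I} comes from one differential inequality. Set
\[
G(r):=\int_{B_r(x^0)}x_n^+\bigl(1-\chi_{\{u>0\}}\bigr),\qquad
V(r):=\frac{rG(r)}{J(r)},\qquad
S(r):=\frac1{J(r)}\int_{\partial B_r(x^0)}\bigl(r\partial_\nu u-D(r)u\bigr)^2 .
\]

\begin{proposition}[Frequency inequality]\label{prop:freq}
Under the hypotheses of Theorem \ref{thm:I}, there is $r_0>0$ such that $H(r):=D(r)-\frac32-V(r)+r$ satisfies
\[
H\ge0\quad\text{in }(0,r_0],\qquad rH'\ge2S+V^2\quad\text{a.e.\ in }(0,r_0).
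\]
\end{proposition}

\begin{remark}[Comparison with the earlier proofs]
The proof of part (ii) in \cite{DY}, following \cite{VW12}, establishes strong convergence first. It corrects $\phi_r$ to a subharmonic function, applies the theorem of Evans and M\"uller \cite{EM}, and proves that $\phi_0\Delta\phi_0=0$ as a measure. It then appeals to the classification argument of \cite[Theorem 9.1]{VW12}.

We reverse the order. The frequency inequality gives strong convergence of $\partial_\rho\phi_r$. The energy identity writes $|\nabla\phi_r|^2$ as $\frac12\Delta(\phi_r^2)$ plus a small error, and this expression passes to weak limits. These two facts suffice to take the limit in the angular domain variations. The result is a \emph{linear} equation for the square of the limit, which we solve. Strong convergence comes last, from the equality of the energies.

In part (i), a one-sided bound for $V'$ replaces the dyadic comparison estimates for $J$ and $V$ in \cite[Section 4]{DY}.
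\end{remark}

\subsection{Organization of the paper}

Section \ref{sec:prelim} contains the definitions and the basic identities. Proposition \ref{prop:freq} and Theorem \ref{thm:I}(i) are proved in Section \ref{sec:freq}. Theorem \ref{thm:I}(ii) and Theorem \ref{thm:II} are proved in Section \ref{sec:2d}.

\subsection{Related works and historical notes}

For $f\equiv0$, the Stokes conjecture was proved by Amick, Fraenkel and Toland \cite{AFT} and by Plotnikov \cite{P}, for symmetric monotone profiles. V\u{a}rv\u{a}ruc\u{a} and Weiss \cite{VW11} removed these restrictions. They introduced the frequency $D-V$ and the use of \cite{EM} in this problem. Waves with vorticity were treated in \cite{V09,VW12}. For the exclusion of cusps see \cite{McC,DPY}.

Several ingredients below come from these sources. The identities of Section \ref{sec:prelim} and the frequency identity \eqref{eq:VW} are due to \cite{VW11,VW12}, and Lemma \ref{lem:K} is essentially \cite[Lemma 3.1]{DY}. We include their proofs. Adding a power of $r$ to the frequency in order to absorb the vorticity is the idea of Du and Yang: our $H$ is their $H_\beta$ at the endpoint $\beta=1$. The proof that $V\to0$ is a variant of Barb\u{a}lat's lemma. The use of an interior nodal ray in Theorem \ref{thm:II} follows \cite[Theorem 10.1]{VW12}.

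The argument closest to Section \ref{sec:2d} that we know is due to Kriventsov and Weiss \cite[Theorem 5.3]{KW}. They obtain strong convergence in any dimension for frequency blow-ups that are asymptotically one-dimensional. The angular variation which we use is one component of the equation for the Hopf differential. That equation was recently used for gradient estimates in \cite{DYZ}, following De Philippis, Hirsch and Nahon. Finally, $w'''+4N^2w'=0$ is the classical equation for products of solutions of $g''+N^2g=0$.

\section{Notations and notions of solutions}\label{sec:prelim}

We write $B_r=B_r(0)$, $B_1^+=B_1\cap\{x_n>0\}$ and $\chi=\chi_{\{u>0\}}$. The outer normal of a ball is $\nu$. Integrals over spheres are taken with respect to surface measure.

\begin{definition}\label{def:sol}
A \emph{variational solution} of \eqref{eq:problem} is a nonnegative function $u\in W^{1,2}_{\rm loc}(\Omega)\cap C^0(\Omega)\cap C^2(\Omega\cap\{u>0\})$ which vanishes in $\{x_n\le0\}$ and satisfies
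\begin{equation}\label{eq:var}
\int_\Omega\Bigl[\bigl(|\nabla u|^2-2F(u)\bigr)\Div\xi-2\nabla u\,D\xi\,\nabla u+\chi\Div(x_n\xi)\Bigr]=0
\end{equation}
for all $\xi\in C^1_c(\Omega;\R^n)$. It is a \emph{weak solution} if, in addition, its free boundary is locally a $C^{2,\alpha}$ hypersurface in $\{x_n>0\}$.
\end{definition}

From now on the hypotheses of Theorem \ref{thm:I} are in force and $x^0=0$. Since $u(0)=0$, we can fix $r_0>0$ such that
\begin{equation}\label{eq:r0}
\overline{B_{r_0}}\subset\Omega,\qquad u<z_0\ \text{ in }\overline{B_{r_0}},\qquad \bigl(1+(n+1)\Lambda\bigr)r_0\le1 .
\end{equation}
All radii lie in $(0,r_0]$. The functions $E$, $G$ and $J$ are locally absolutely continuous, and relations involving derivatives in $r$ are meant almost everywhere.

The first equation of \eqref{eq:problem} holds classically in $B_{r_0}\cap\{u>0\}$. Indeed, fields $\xi$ supported there give $(\Delta u+f(u))\nabla u=0$. On a component of the open set $\{x\in B_{r_0}:u>0,\ \Delta u+f(u)\ne0\}$, both $u$ and $\Delta u+f(u)$ would therefore be nonzero constants. Such a component would be closed in $B_{r_0}$, hence equal to $B_{r_0}$, which contradicts $u(0)=0$.

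\begin{lemma}[Basic identities]\label{lem:id}
In the sense of distributions in $B_{r_0}$,
\begin{equation}\label{eq:energy}
\tfrac12\Delta(u^2)=|\nabla u|^2-uf(u).
\end{equation}
Moreover, $E(r)=\int_{\partial B_r}u\,\partial_\nu u$ for a.e.\ $r$, and
\begin{align}
rJ'&=(n-1)J+2rE,\label{eq:J}\\
r(E-G)'&=(n-2)E-(n+1)G+2r\int_{\partial B_r}(\partial_\nu u)^2+K,\label{eq:E}
\end{align}
where
\[
K(r):=r\int_{\partial B_r}\bigl(2F(u)-uf(u)\bigr)+\int_{B_r}\bigl((n-2)uf(u)-2nF(u)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(B_{r_0})$. Test $\Delta u=-f(u)$ with $\eta(u-\varepsilon)^+$, which has compact support in $\{u>0\}$, and let $\varepsilon\to0^+$. This gives
\[
\int\eta\bigl(|\nabla u|^2-uf(u)\bigr)=-\int u\nabla u\cdot\nabla\eta,
\]
which is \eqref{eq:energy}. Radial cut-offs $\eta$ tending to $\chi_{B_r}$ give the formula for $E$. Differentiating $J(r)=r^{n-1}\int_{\partial B_1}u(r\,\cdot)^2$ then gives \eqref{eq:J}.

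With the same cut-offs, the choice $\xi=\eta x$ in \eqref{eq:var} yields the Pohozaev identity
\[
r\int_{\partial B_r}\bigl(|\nabla u|^2-2(\partial_\nu u)^2-2F(u)+x_n\chi\bigr)
=\int_{B_r}\bigl((n-2)|\nabla u|^2-2nF(u)+(n+1)x_n\chi\bigr).
\]
Since $\int_{B_r}x_n\chi=M_0r^{n+1}-G$, we have
$r\int_{\partial B_r}x_n\chi-(n+1)\int_{B_r}x_n\chi=(n+1)G-rG'$.
Together with $E'=\int_{\partial B_r}(|\nabla u|^2-uf(u))$, this proves \eqref{eq:E}.
\end{proof}

\begin{lemma}\label{lem:K}
We have $0<\int_{B_r}u^2\le rJ(r)$ and $K(r)\ge-(n+1)\Lambda rJ(r)$.
\end{lemma}

\begin{proof}
The integral is positive because $0\in\partial\{u>0\}$. By \eqref{eq:J}, $(rJ)'=nJ+2rE$. Also $E(t)\ge-\Lambda\int_{B_r}u^2$ for $t\le r$. Integrating from $0$ and using \eqref{eq:r0}, we find
\[
rJ(r)\ge(n-\Lambda r^2)\int_{B_r}u^2\ge\int_{B_r}u^2 .
\]
For $0\le z<z_0$, Assumption \ref{ass} gives $2F-zf\ge-\Lambda z^2$ and $2F\le\Lambda z^2$. Hence
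\[
(n-2)zf-2nF=(n-2)(zf-2F)-4F\ge-n\Lambda z^2,
\]
and the bound for $K$ follows.
\end{proof}

In particular $J>0$, so $D$, $V$ and $H$ are well defined and locally absolutely continuous.

\section{The frequency inequality}\label{sec:freq}

\begin{proof}[Proof of Proposition \ref{prop:freq}]
Put $Q:=D-\frac32$ and $\cJ:=r^{-n-2}J$. By Lemma \ref{lem:id},
\begin{equation}\label{eq:logs}
rJ'=(n-1+2D)J,\qquad r\cJ'=2Q\cJ,\qquad \frac{r^2}J\int_{\partial B_r}(\partial_\nu u)^2=S+D^2 .
\end{equation}
Differentiating $D-V=r(E-G)/J$ and using \eqref{eq:E}, we obtain
\begin{equation}\label{eq:VW}
\begin{aligned}
r(D-V)'&=(2-n-2D)(D-V)+(n-2)D-(n+1)V+2(S+D^2)+\frac{rK}J\\
&=2S+2QV+\frac{rK}J .
\end{aligned}
\end{equation}
By Lemma \ref{lem:K} and \eqref{eq:r0}, $r+rK/J\ge r^2$. Therefore
\begin{equation}\label{eq:H}
rH'\ge2S+2QV+r^2 .
\end{equation}
Since $V+H=Q+r$, it follows that
\[
r(H\cJ)'\ge\bigl(2Q(V+H)+r^2\bigr)\cJ=\bigl(Q^2+(Q+r)^2\bigr)\cJ\ge0 .
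\]
On the other hand, the definitions give $H\cJ=M-M_0+r\cJ\ge M-M_0$, and the right side tends to $0$ by \eqref{eq:full}. Thus the nondecreasing function $H\cJ$ is nonnegative, and so is $H$.

This means that $Q\ge V-r$. As $V\ge0$, we get $2QV+r^2\ge V^2+(V-r)^2\ge V^2$, and \eqref{eq:H} completes the proof.
\end{proof}

\begin{corollary}\label{cor:V}
We have $\int_0^{r_0}(S+V^2)\,\frac{\mathrm dt}t<\infty$ and $V(0^+)=0$.
\end{corollary}

\begin{proof}
The first claim follows by integrating the inequality in Proposition \ref{prop:freq}. The proposition also gives $D\le H(r_0)+\frac32+V$. Since $G'\ge0$, differentiating $V=rG/J$ yields
\[
rV'\ge-(n-2+2D)V\ge-C(1+V)V .
\]
Let $\psi(s):=s-\log(1+s)$, a homeomorphism of $[0,\infty)$ with $\psi'(s)=s/(1+s)$. Then $r\,(\psi(V))'\ge-CV^2$, so the nonnegative function
\[
r\longmapsto\psi(V(r))+C\int_0^rV^2\,\frac{\mathrm dt}t
\]
is nondecreasing. Hence $V(0^+)$ exists. It is zero because $V^2/t$ is integrable.
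\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I}(i)]
Since $H$ is nonnegative and nondecreasing, $D=H+V+\frac32-r$ tends to $N=H(0^+)+\frac32\in[\frac32,\infty)$. By Lemma \ref{lem:K},
\begin{equation}\label{eq:norms}
\int_{B_1}\phi_r^2=\frac1{rJ}\int_{B_r}u^2\le1,\qquad
\int_{B_1}|\nabla\phi_r|^2=D+\frac rJ\int_{B_r}uf(u)\le D+\Lambda r^2 .
\end{equation}
As $N+1<2N$, the sum is at most $2N$ for small $r$.
\end{proof}

\section{Strong convergence in two dimensions}\label{sec:2d}

Let $n=2$. We first record what the preceding results say about $\phi_r$.

\begin{lemma}\label{lem:rescaled}
Put $f_r:=r^2A(r)^{-1}f(A(r)\phi_r)$. As $r\to0^+$, we have $f_r\to0$ in $L^2(B_1)$, and
\begin{align}
&\rho\,\partial_\rho\phi_r-N\phi_r\to0\quad\text{in }L^2(B_1),\label{eq:a}\\
&|\nabla\phi_r|^2-\tfrac12\Delta(\phi_r^2)\to0\quad\text{in }L^1(B_1),\qquad\int_{B_1}|\nabla\phi_r|^2\to N,\label{eq:b}\\
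&\int_{B_1}\bigl(|\nabla\phi_r|^2\Div\xi-2\nabla\phi_r\,D\xi\,\nabla\phi_r\bigr)\to0\quad\text{for every }\xi\in C^1_c(B_1^+;\R^2).\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:logs} and $D\ge\frac32-r>0$, the function $J$ is increasing. Therefore
\[
\int_{B_1}\bigl(\rho\,\partial_\rho\phi_r-D(r\rho)\phi_r\bigr)^2=\frac1{rJ(r)}\int_0^rS(t)J(t)\dd t\le\int_0^rS\,\frac{\mathrm dt}t\to0 .
\]
Since $D(0^+)=N$ and $\|\phi_r\|_{L^2(B_1)}\le1$, this proves \eqref{eq:a}.

Next, $rA'/A=D\le N+1$ for small $r$, so $A\ge cr^{N+1}$ with $c>0$. Let $\varepsilon:=1/(N+1)$. Assumption \ref{ass} implies $|f(z)|\le Cz^{1-\varepsilon}$ and $|F(z)|\le Cz^{2-\varepsilon}$ on $[0,z_0)$. With $F_r:=r^2A^{-2}F(A\phi_r)$, the inequality $r^2A^{-\varepsilon}\le Cr$ gives
\[
|f_r|\le Cr\,\phi_r^{1-\varepsilon},\qquad |F_r|\le Cr\,\phi_r^{2-\varepsilon}.
\]
Thus $f_r\to0$ in $L^2(B_1)$, while $\phi_rf_r$ and $F_r$ tend to $0$ in $L^1(B_1)$. By \eqref{eq:energy} and \eqref{eq:norms},
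\[
|\nabla\phi_r|^2-\tfrac12\Delta(\phi_r^2)=\phi_rf_r,\qquad \int_{B_1}|\nabla\phi_r|^2=D+\int_{B_1}\phi_rf_r,
\]
and \eqref{eq:b} follows.

Finally, rescale \eqref{eq:var} and use $\int_{B_1}\Div(x_2\xi)=0$. The integral in \eqref{eq:c} is then equal to
\[
2\int_{B_1}F_r\Div\xi+\frac{r^3}{A^2}\int_{B_1}\bigl(1-\chi_{\{\phi_r>0\}}\bigr)\Div(x_2\xi).
\]
The first term tends to $0$. Since $\xi$ has compact support in $B_1^+$, we have $|\Div(x_2\xi)|\le C_\xi x_2^+$. So the second term is at most $C_\xi G/A^2=C_\xi V$ in absolute value, and it tends to $0$ by Corollary \ref{cor:V}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I}(ii)]
Let $r_k\to0^+$. By part (i), a subsequence of $\phi_k:=\phi_{r_k}$ converges to some $\phi$, weakly in $W^{1,2}(B_1)$ and strongly in $L^2(B_1)$ and $L^2(\partial B_1)$. By \eqref{eq:a},
\begin{equation}\label{eq:radial}
\rho\,\partial_\rho\phi_k\to\rho\,\partial_\rho\phi=N\phi\quad\text{strongly in }L^2(B_1).
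\end{equation}
Hence $\phi=\rho^Ng(\theta)$, where $g\ge0$ is $2\pi$-periodic and of class $W^{1,2}$, thus continuous. Moreover $g=0$ on $[-\pi,0]$ and $\int_0^\pi g^2=1$. Put $w:=g^2$.

\smallskip
\emph{Step 1. The equation for $w$.}
Let $\zeta\in C_c^\infty(B_1^+)$ and $\xi:=\zeta\,(-x_2,x_1)$. Then $\Div\xi=\partial_\theta\zeta$, and
\[
\nabla\phi_k\,D\xi\,\nabla\phi_k=\partial_\theta\phi_k\,\nabla\phi_k\cdot\nabla\zeta
=\partial_\rho\phi_k\,\partial_\theta\phi_k\,\partial_\rho\zeta+\bigl(|\nabla\phi_k|^2-(\partial_\rho\phi_k)^2\bigr)\partial_\theta\zeta .
\]
So \eqref{eq:c} reads
\[
\int_{B_1}\Bigl[\bigl(2(\partial_\rho\phi_k)^2-|\nabla\phi_k|^2\bigr)\partial_\theta\zeta-2\,\partial_\rho\phi_k\,\partial_\theta\phi_k\,\partial_\rho\zeta\Bigr]\to0 .
\]
Every term passes to the limit. On the support of $\zeta$, the derivative $\partial_\rho\phi_k$ converges strongly in $L^2$ by \eqref{eq:radial}, and $\partial_\theta\phi_k$ converges weakly. Since $\phi_k^2\to\phi^2$ in $L^1$, \eqref{eq:b} shows that $|\nabla\phi_k|^2\to\frac12\Delta(\phi^2)$ as distributions. We conclude that
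\[
\partial_\theta\Bigl(2(\partial_\rho\phi)^2-\tfrac12\Delta(\phi^2)\Bigr)=\frac1\rho\,\partial_\rho\bigl(2\rho\,\partial_\rho\phi\,\partial_\theta\phi\bigr)
\]
as distributions in $B_1^+$. Now $\phi^2=\rho^{2N}w$ gives
\[
2(\partial_\rho\phi)^2-\tfrac12\Delta(\phi^2)=-\tfrac12\rho^{2N-2}w'',\qquad
2\rho\,\partial_\rho\phi\,\partial_\theta\phi=N\rho^{2N}w'.
\]
Therefore, in the sense of distributions,
\[
w'''+4N^2w'=0\quad\text{in }(0,\pi).
\]

\smallskip
\emph{Step 2. The profile.}
By Step 1 and continuity, $w=c_0+c_1\cos2N\theta+c_2\sin2N\theta$ on $[0,\pi]$. Since $g(0)=0$,
\[
0\le w(\theta)\le\theta\int_0^\theta(g')^2=o(\theta)\qquad\text{as }\theta\to0^+ .
\]
Thus $c_0+c_1=c_2=0$, that is, $w=2c_0\sin^2N\theta$. As $w\not\equiv0$ and $w(\pi)=0$, the number $N\ge\frac32$ is an integer, so $N\ge2$. The normalization $\int_0^\pi w=1$ gives $c_0=1/\pi$. Hence $\phi=\phi_0$.

\smallskip
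\emph{Step 3. Strong convergence.}
In $B_1^+$ we have $|\nabla\phi_0|^2=\frac2\pi N^2\rho^{2N-2}$ a.e. By \eqref{eq:b},
\[
\int_{B_1}|\nabla\phi_0|^2=N=\lim_{k\to\infty}\int_{B_1}|\nabla\phi_k|^2 .
\]
Weak convergence and convergence of the norms imply $\phi_k\to\phi_0$ strongly in $W^{1,2}(B_1)$. The limit does not depend on the sequence, so the whole family converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:II}]
Since $N\ge2$, the point $e/2$ lies in $B_1^+$. If the distance estimate fails, there are a disc $B\subset B_1^+$ centred at $e/2$ and radii $r_k\to0^+$ such that $\partial\{\phi_{r_k}>0\}$ does not meet $B$. For each $k$, the function $\phi_{r_k}$ is then either positive in $B$ or identically zero in $B$. In both cases $\Delta\phi_{r_k}=-f_{r_k}$ in $B$. By Lemma \ref{lem:rescaled}, $\phi_0$ is harmonic in $B$. But $\phi_0$ is nonnegative, vanishes at the centre of $B$, and is not identically zero in $B$. This contradicts the mean value property.

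The last assertion follows from Theorem \ref{thm:curve}, because $\sin\frac\pi N>0$.
\end{proof}

\end{document}
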